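\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exas}[equation]{Examples}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\nz}{\newline}

\begin{document}

\title[Quasitoric manifolds with prescribed Chern numbers]
{Almost complex quasitoric manifolds with prescribed Chern numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any $2n$-dimensional quasitoric manifold with an invariant almost complex
structure, $n\geq 2$, we prove the inequality
$c_1c_{n-1}\leq nc_n+3\lfloor n^2/4\rfloor(c_n-2)$.
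In dimension six the Chern numbers therefore satisfy $24\leq c_1c_2\leq 9c_3-12$.
Conversely, we show that every complex cobordism class with
$24\leq c_1c_2\leq 9c_3-150$ contains such a manifold. Up to an additive
constant, this solves Hirzebruch's realization problem for almost complex
quasitoric manifolds of dimension six.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Quasitoric manifolds were introduced by Davis and Januszkiewicz \cite{daja} as
topological analogues of smooth projective toric varieties. They asked which
of these manifolds carry an almost complex structure invariant under the
torus action. Kustarev \cite{kustarev} showed that this happens exactly when
the characteristic matrix can be chosen so that its minors at all vertices are
positive. Notbohm \cite{no} studied the same question for the associated
vector bundles over Davis-Januszkiewicz spaces, and classified their complex
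structures by Chern classes. These results decide the question for a given
manifold. We ask which Chern numbers the resulting almost complex manifolds
can have.

This is a version of Hirzebruch's problem \cite{hi} of representing complex
cobordism classes by connected manifolds of a special kind. If one of our two
requirements is dropped, there is no obstruction. In dimensions at least four,
every class contains a connected almost complex manifold \cite{geiges}, and
every class contains a quasitoric manifold with an invariant stably complex
structure \cite{bura,bpr}. If, on the other hand, the invariant structure is
integrable, then the manifold is a toric variety \cite{iska} and has Todd genus
$1$. Wilfong \cite{wilfong} determined the six-dimensional classes which
contain smooth projective toric varieties.

The almost complex case lies between these extremes. Here the Todd genus is
positive \cite{masuda,panov}, and Masuda's four-dimensional examples
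\cite{masuda} show that it can be arbitrarily large. We will find a second
obstruction, an upper bound for $c_1c_{n-1}$ in terms of the Euler
characteristic. And we will show that in dimension six these are essentially
the only two obstructions.

We first fix some terminology. A \emph{quasitoric manifold} is a closed smooth
$2n$-dimensional manifold $M$ with a locally standard $T^n$-action whose orbit
space is a simple polytope. We call $M$ \emph{almost complex} if it is equipped
with a $T^n$-invariant almost complex structure. Its Chern numbers are denoted
by $c_n[M]$, $c_1c_{n-1}[M]$ and so on, its Todd genus by $\Td(M)$ and its
Betti numbers by $b_i(M)$. The number $c_n[M]$ equals the Euler characteristic
and also the number of fixed points.

\begin{thm}\label{thm1}
Let $M$ be an almost complex quasitoric manifold of dimension $2n\geq 4$. Then
$$
c_1c_{n-1}[M]\ \leq\ n\,c_n[M]+3\sum_{q=0}^n q(n-q)\,b_{2q}(M).
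$$
In particular,
$c_1c_{n-1}[M]\leq n\,c_n[M]+3\lfloor n^2/4\rfloor\,(c_n[M]-2)$.
\end{thm}

The Chern numbers $(c_1^3,c_1c_2,c_3)$ identify the cobordism group
$\Omega^U_6$ with $2\Z\times 24\Z\times 2\Z$, and $c_1c_2=24\Td$
(see \cite{hi,geiges}). We will write classes in $\Omega^U_6$ as such triples.
Our main result is the following.

\begin{thm}\label{thm2}
Let $x\in\Omega^U_6$ be a class with Chern numbers $(c_1^3,c_1c_2,c_3)$.
\nz
(i) If $x$ contains an almost complex quasitoric manifold, then
$$24\leq c_1c_2\leq 9c_3-12.$$
(ii) If
$$24\leq c_1c_2\leq 9c_3-150,$$
then $x$ contains an almost complex quasitoric manifold.
\end{thm}

There is no condition on $c_1^3$ in the second part. Both inequalities of the
first part are equalities for $\C P(3)$.

The coefficient $9$ is not reached by the obvious examples. Multiples of the
class of $\C P(3)$ have $c_1c_2=6c_3$, and products of $\C P(1)$ with
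four-dimensional examples have $c_1c_2<6c_3$. The main step in the proof of
Part (ii) is the construction of a family which stays at a constant distance
from the upper bound.

\begin{thm}\label{thm3}
For every $r\geq 1$ there exists a six-dimensional almost complex quasitoric
manifold $M_r$ with $c_3[M_r]=8r+4$ and $\Td(M_r)=3r-1$. In particular,
$c_1c_2[M_r]=9c_3[M_r]-60$.
\end{thm}

Theorem \ref{thm2} determines the linear inequalities between the Chern
numbers, apart from their constant terms.

\begin{cor}\label{cor1}
A real linear combination of $c_1^3$, $c_1c_2$ and $c_3$ is bounded below on
the six-dimensional almost complex quasitoric manifolds if and only if it
equals $\alpha\,c_1c_2+\beta\,(9c_3-c_1c_2)$ with $\alpha,\beta\geq 0$.
\end{cor}

\begin{proof}
Such combinations are nonnegative by Theorem \ref{thm2}(i). Any combination
can be written as $\alpha c_1c_2+\beta(9c_3-c_1c_2)+\gamma c_1^3$. The set of
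classes in Theorem \ref{thm2}(ii) is nonempty and is closed under adding
$(\pm2,0,0)$, $(0,0,2)$ and $(0,72,8)$. For a combination which is bounded
below, these translations give $\gamma=0$, $\beta\geq 0$ and $\alpha\geq 0$.
\end{proof}

It also follows that the Todd genus forces a definite number of fixed points.

\begin{cor}\label{cor2}
For $d\geq 1$ let $F(d)$ be the least number of fixed points of a
six-dimensional almost complex quasitoric manifold of Todd genus $d$. Then
$$
\frac{8d+4}{3}\ \leq\ F(d)\ \leq\ \frac{8d+28}{3}.
$$
\end{cor}

\begin{rem}\label{scope}
The realization problem is not solved completely. In dimension six we do not
decide which classes with $9c_3-150<c_1c_2\leq 9c_3-12$ occur. In higher
dimensions we prove only the obstruction. The coefficient
$n+3\lfloor n^2/4\rfloor$ of $c_n$ in Theorem \ref{thm1} is optimal for $n=2$
(Remark \ref{pentagons}) and for $n=3$, but we do not know this for $n\geq 4$.
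Since $c_1c_{n-1}=\frac{n(n+1)}{2}\,c_n$ for $\C P(n)$, it is too large by a
factor of at most $3/2$.
\end{rem}

In the next section we recall the combinatorial description of quasitoric
manifolds and of their Chern numbers. Theorem \ref{thm1} is proved in Section
\ref{inequality}, and the manifolds $M_r$ are constructed in Section
\ref{family}. In the last section we use connected sums to prove Theorem
\ref{thm2} and Corollary \ref{cor2}.

\section{Combinatorial models}\label{models}

Let $K$ be the boundary complex of a simplicial $n$-polytope, with vertex set
$V$ and with a fixed orientation. A \emph{characteristic map} is a map
$\lambda\colon V\to\Z^n$ which sends the vertices of each maximal face to a
basis of $\Z^n$. We call $\lambda(i)$ the \emph{label} of the vertex $i$.
If $\mu=(i_1,\dots,i_n)$ is a maximal face, ordered according to the
orientation, its \emph{sign} is
$$
\sgn(\mu):=\det(\lambda(i_1),\dots,\lambda(i_n))\in\{\pm1\}.
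$$
The pair $(K,\lambda)$ is called \emph{positive} if all signs equal $1$.
By Steinitz's theorem, for $n=3$ we may take for $K$ any oriented
simplicial $2$-sphere.

Each pair determines an omnioriented quasitoric manifold $M(K,\lambda)$ over
the dual simple polytope. It carries an invariant stably complex structure,
and its fixed points correspond to the maximal faces of $K$. Composing
$\lambda$ with an element of $SL_n(\Z)$ does not change its cobordism class.

We denote by $\Z[K]$ the Stanley-Reisner algebra of $K$, with generators $v_i$
of degree $2$, and write $v_\alpha:=\prod_{i\in\alpha}v_i$. We will use the
following known facts.

\begin{thm}\label{facts}
Let $M=M(K,\lambda)$.
\nz
(i) The ring $H^*(M;\Z)$ is the quotient of $\Z[K]$ by the elements
$\sum_i \ell(\lambda(i))v_i$, where $\ell$ runs through the linear forms on
$\Z^n$. The total Chern class is $\prod_i(1+v_i)$, and $v_\mu[M]=\sgn(\mu)$ for
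each maximal face $\mu$. The numbers $b_{2q}(M)$ form the $h$-vector of $K$.
\nz
(ii) For a maximal face $\mu$ let $w_{\mu,1},\dots,w_{\mu,n}$ be the basis of
linear forms dual to $\lambda(\mu)$. The Chern number of $M$ given by a
homogeneous symmetric polynomial $f$ of degree $n$ in the Chern roots equals
$$
\sum_\mu \sgn(\mu)\,
\frac{f(w_{\mu,1},\dots,w_{\mu,n})}{w_{\mu,1}\cdots w_{\mu,n}}.
$$
(iii) If $(K,\lambda)$ is positive, then $M$ has an invariant almost complex
structure with these Chern numbers. Every almost complex quasitoric manifold
arises from a positive pair and has the Chern numbers of this pair.
\nz
(iv) If $(K,\lambda)$ is positive and $\nu\in\R^n$ is generic, then $\Td(M)$ is
the number of maximal faces $\mu$ for which the cone spanned by $\lambda(\mu)$
contains $\nu$. In particular, $\Td(M)\geq 1$.
\end{thm}

For (i) see \cite{daja,bura}. Part (ii) is the localization formula, Part (iii)
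is Kustarev's theorem \cite{kustarev}, and Part (iv) is due to Masuda and Panov
\cite{masuda,panov}. An account of all four statements is given in
\cite[Chapters 7 and 9]{bupa}.

We also need the formula for the rotation number of a unimodular cycle.

\begin{lem}[\cite{masuda,hima}]\label{twelve}
Let $z_j\in\Z^2$, $j\in\Z/m$, be vectors with $\det(z_j,z_{j+1})=1$ for all
$j$. Let $\omega$ be the number of times this sequence winds around the origin,
and define integers $a_j$ by $z_{j-1}+z_{j+1}+a_jz_j=0$. Then
$\sum_j a_j=12\omega-3m$.
\end{lem}

\section{An upper bound for $c_1c_{n-1}$}\label{inequality}

In this section $(K,\lambda)$ is a positive pair, $n\geq 2$ and
$M=M(K,\lambda)$. We denote by $K_j$ the set of faces of $K$ with exactly $j$
vertices. Thus $|K_n|=c_n[M]$.

Let $\sigma\in K_{n-2}$. Its link is a cycle, whose length we denote by
$m_\sigma$. We project the labels of the vertices of this cycle to
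$\Z^n/\langle\lambda(\sigma)\rangle\cong\Z^2$. Since the pair is positive, we
can orient this lattice so that any two consecutive vectors have determinant
$1$. Let $\omega_\sigma$ be the rotation number of this sequence.

Each step turns by an angle strictly between $0$ and $\pi$. Hence
$2\pi\omega_\sigma<\pi m_\sigma$, and the \emph{defect}
$$
\delta_\sigma:=m_\sigma-2\omega_\sigma-1
$$
is a nonnegative integer.

\begin{prop}\label{identity}
We have
$$
c_1c_{n-1}[M]=n\,c_n[M]+3\sum_{q=0}^n q(n-q)\,b_{2q}(M)
-6\sum_{\sigma\in K_{n-2}}\delta_\sigma .
$$
\end{prop}

The proof sums over the two-dimensional faces of the orbit polytope. For toric
varieties, where all $\omega_\sigma$ equal $1$, the resulting relation between
$c_1c_{n-1}$ and the face numbers is well known \cite{borisov,ghs}. The count of
two-dimensional faces in the last step is the one behind Nikulin's bound for
their average size \cite{nikulin}.

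\begin{proof}
By Theorem \ref{facts}(i), we have $c_1=\sum_i v_i$ and
$c_{n-1}=\sum_{\tau\in K_{n-1}}v_\tau$. Each $\tau\in K_{n-1}$ lies in exactly
two maximal faces $\tau\cup\{i\}$ and $\tau\cup\{i'\}$. They induce opposite
orientations on $\tau$ and both have sign $1$. Therefore there are integers
$a(\tau,j)$ such that
\begin{equation}\label{wall}
\lambda(i)+\lambda(i')+\sum_{j\in\tau}a(\tau,j)\lambda(j)=0 .
\end{equation}

For $j\in\tau$ let $\ell$ be the linear form which is $1$ on $\lambda(j)$ and
vanishes on the other labels of $\tau\cup\{i\}$. Then
$\ell(\lambda(i'))=-a(\tau,j)$. We multiply the relation
$\sum_k\ell(\lambda(k))v_k=0$ by $v_\tau$. Since $v_kv_\tau=0$ for
$k\notin\tau\cup\{i,i'\}$, this gives $v_jv_\tau[M]=a(\tau,j)$. Hence
$$
c_1v_\tau[M]=2+\sum_{j\in\tau}a(\tau,j).
$$

The pairs $(\tau,j)$ with $j\in\tau$ correspond bijectively to the pairs
$(\sigma,j)$, where $\sigma=\tau\setminus\{j\}$ lies in $K_{n-2}$ and $j$ is a
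vertex of the link of $\sigma$. Reducing \eqref{wall} modulo $\lambda(\sigma)$
shows that the numbers $a(\sigma\cup\{j\},j)$ are the numbers $a_j$ of Lemma
\ref{twelve} for this link. Their sum is
$$
12\omega_\sigma-3m_\sigma=3m_\sigma-6-6\delta_\sigma .
$$
Counting incidences gives $2|K_{n-1}|=n|K_n|$ and
$\sum_\sigma m_\sigma=\binom n2|K_n|$. Altogether,
\begin{equation}\label{sum}
c_1c_{n-1}[M]=n|K_n|+3\binom n2|K_n|-6|K_{n-2}|-6\sum_\sigma\delta_\sigma .
\end{equation}

Let $h_q=b_{2q}(M)$. By the definition of the $h$-vector, $|K_n|=\sum_q h_q$
and $|K_{n-2}|=\sum_q\binom{n-q}{2}h_q$. Since $h_q=h_{n-q}$, we get
$$
2|K_{n-2}|=\sum_q\left(\binom q2+\binom{n-q}2\right)h_q
=\binom n2|K_n|-\sum_q q(n-q)h_q .
$$
Substituting this into \eqref{sum} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{facts}(iii) we may assume that $M$ is given by a positive
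pair. The first inequality follows from Proposition \ref{identity}, because
all defects are nonnegative. For the second we use
$q(n-q)\leq\lfloor n^2/4\rfloor$ and $\sum_{0<q<n}b_{2q}(M)=c_n[M]-2$.
\end{proof}

For $n=3$ the faces $\sigma$ are the vertices of $K$, and Proposition
\ref{identity} reads
\begin{equation}\label{dimsix}
9c_3[M]-c_1c_2[M]=12+6\sum_{i\in V}\delta_i .
\end{equation}
A vertex of even degree has positive defect. Hence a large sphere can only be
close to the upper bound if almost all of its vertices have odd degree and
the largest rotation number which this degree allows.

\section{Construction of the manifolds $M_r$}\label{family}

Let $r\geq 1$. We take a prism over a $(2r+1)$-gon, cone off its two ends and
cut each square along a diagonal. This gives a simplicial $2$-sphere $K(r)$
with vertices $N$, $S$ and $p_i,q_i$ for $i\in\Z/(2r+1)$. We choose the
diagonals and the orientation so that the oriented triangles are
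$$
\begin{array}{lll}
(N,p_i,p_{i+1}),\ & (S,q_{i+1},q_i)\ & \text{for } 0\leq i\leq 2r,\\[2pt]
(p_{i+1},p_i,q_{i+1}),\ & (p_i,q_i,q_{i+1})\ & \text{for } 1\leq i\leq 2r-1,\\[2pt]
(p_{i+1},p_i,q_i),\ & (p_{i+1},q_i,q_{i+1})\ & \text{for } i=0 \text{ and } i=2r.
\end{array}
$$
There are $8r+4$ triangles.

For $j\in\Z$ we set
$$
u_{2j}:=(1,-2j,-j),\qquad u_{2j+1}:=(-1,2j+1,j),
$$
and we define labels by
$$
\begin{array}{ll}
\lambda(N):=(0,0,1),\quad & \lambda(S):=(0,0,-1),\\[2pt]
\lambda(p_0):=(0,1,1),\quad & \lambda(q_0):=(0,1,0),\\[2pt]
\lambda(p_i):=u_i,\quad & \lambda(q_i):=-u_{i-3}\qquad\text{for }1\leq i\leq 2r.
\end{array}
$$

The shear $g(x,y,z):=(x,y-2x,z-x)$ has determinant $1$. It fixes the labels of
$N$, $S$, $p_0$ and $q_0$, and it satisfies $g(u_i)=u_{i+2}$. All calculations
therefore reduce to these four labels and the six vectors $P_i:=u_i$ and
$Q_i:=-u_{i-3}$ with $i=1,2,3$, that is
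$$
\begin{array}{lll}
P_1=(-1,1,0),\quad & P_2=(1,-2,-1),\quad & P_3=(-1,3,1),\\[2pt]
Q_1=(-1,-2,-1),\quad & Q_2=(1,1,1),\quad & Q_3=(-1,0,0).
\end{array}
$$
We also write $P_0:=\lambda(p_0)$ and $Q_0:=\lambda(q_0)$. For $a,b\in\Z^3$ we
denote by $[a,b]$ the determinant formed from the first two coordinates.

\begin{lem}\label{positive}
The pair $(K(r),\lambda)$ is positive.
\end{lem}

\begin{proof}
After applying a power of $g$, the determinant of a triangle containing $N$ is
one of
$$
[P_0,P_1],\quad [P_1,P_2],\quad [P_2,P_3],\quad [P_2,P_0],
$$
and the determinant of a triangle containing $S$ is one of
$$
[Q_0,Q_1],\quad [Q_1,Q_2],\quad [Q_2,Q_3],\quad [Q_2,Q_0].
$$
The triangles in the second row of our list give
$$
\begin{array}{ll}
\det(P_2,P_1,Q_2),\quad & \det(P_1,Q_1,Q_2),\\[2pt]
\det(P_3,P_2,Q_3),\quad & \det(P_2,Q_2,Q_3),
\end{array}
$$
and those in the third row give
$$
\begin{array}{ll}
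\det(P_1,P_0,Q_0),\quad & \det(P_1,Q_0,Q_1),\\[2pt]
\det(P_0,P_2,Q_2),\quad & \det(P_0,Q_2,Q_0).
\end{array}
$$
Substituting the coordinates shows that each of these sixteen numbers
equals~$1$.
\end{proof}

We define $M_r:=M(K(r),\lambda)$.

\begin{lem}\label{todd}
We have $\Td(M_r)=3r-1$.
\end{lem}

\begin{proof}
Let $e=(0,0,1)$. We apply Theorem \ref{facts}(iv) to a generic vector
$\nu=e+\varepsilon(\eta,-1,0)$ with $\varepsilon,\eta>0$ small. If
$\det(a,b,c)=1$, then
$$
e=[b,c]\,a+[c,a]\,b+[a,b]\,c .
$$
If all three coefficients are positive, the cone spanned by $a,b,c$ contains
$\nu$. If one of them is negative, it does not. Since $g(e)=e$, the
coefficients are not changed by $g$.

For the $2r-1$ triangles $(p_i,q_i,q_{i+1})$ with $1\leq i\leq 2r-1$ the
coefficients are $(1,2,3)$, as one checks for $(P_1,Q_1,Q_2)$ and
$(P_2,Q_2,Q_3)$. All these cones contain $\nu$.

Every other triangle which does not contain $N$ has a negative coefficient.
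This is clear for the triangles containing $S$. For the triangles of the form
$(p_{i+1},p_i,\ast)$ the last coefficient is
$[\lambda(p_{i+1}),\lambda(p_i)]=-1$. For $(p_1,q_0,q_1)$ we have
$[Q_1,P_1]=-3$, and for $(p_0,q_{2r},q_0)$ we have $[P_0,Q_2]=-1$.

It remains to consider the triangles $(N,p_i,p_{i+1})$. Let $z_i\in\Z^2$ consist
of the first two coordinates of $\lambda(p_i)$. The cone of such a triangle
contains $\nu$ if and only if the plane cone spanned by $z_i$ and $z_{i+1}$
contains $(\eta,-1)$. For $i=0$ and $i=2r$ this is not the case, since
$z_0=(0,1)$ is one of the two generators. For $1\leq i\leq 2r-1$ we have
$z_i+z_{i+1}=(0,(-1)^i)$, and so it is the case exactly when $i$ is odd. This
gives $r$ further cones, and $3r-1$ in total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{positive} and Theorem \ref{facts}(iii), the manifold $M_r$ has an
invariant almost complex structure. The number $c_3[M_r]$ is the number $8r+4$
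of triangles. Lemma \ref{todd} gives the Todd genus, and
$c_1c_2[M_r]=72r-24=9c_3[M_r]-60$.
\end{proof}

\begin{rem}\label{pentagons}
By \eqref{dimsix}, the total defect of $(K(r),\lambda)$ is $8$ for every $r$.
The vertices $p_i$ and $q_i$ with $2\leq i\leq 2r-1$ have degree five, so all
but boundedly many of them have rotation number two.

The last step in the proof of Lemma \ref{todd} shows that the cycle
$z_0,\dots,z_{2r}$ has rotation number $r$ and defect $0$. Regarded as a
positive pair with $n=2$, it defines a four-dimensional manifold with
$c_2=2r+1$ and $c_1^2=5c_2-6$. Thus for $n=2$ the bound of Theorem \ref{thm1} is
attained infinitely often.
\end{rem}

\section{Realization of cobordism classes}\label{realization}

In this section $n=3$. We call a class in $\Omega^U_6$ \emph{positive} if it is
the class of $M(K,\lambda)$ for a positive pair. By Theorem \ref{facts}(iii),
these are exactly the classes which contain an almost complex quasitoric
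manifold.

The following connected sum construction, and the idea of inserting a bounding
manifold between two summands, are taken from \cite{bura,bpr}.

\begin{lem}\label{connectedsum}
Let $\mu$ and $\mu'$ be triangles of opposite signs in pairs $(K,\lambda)$ and
$(K',\lambda')$. Then there is a pair whose triangles are those of $K$ and $K'$
other than $\mu$ and $\mu'$, with unchanged signs, and whose class is
$[M(K,\lambda)]+[M(K',\lambda')]$.
\end{lem}

\begin{proof}
We write the oriented triangles as $\mu=(a,b,c)$ and $\mu'=(a',c',b')$. Then
$$
\det(\lambda(a),\lambda(b),\lambda(c))
=\det(\lambda'(a'),\lambda'(b'),\lambda'(c')).
$$
After composing $\lambda'$ with an element of $SL_3(\Z)$, we may assume that
the two bases agree. We remove both triangles and identify $a,b,c$ with
$a',b',c'$. The result is an oriented simplicial $2$-sphere with a
characteristic map. In the formula of Theorem \ref{facts}(ii) the terms of
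$\mu$ and $\mu'$ cancel, and so the Chern numbers add.
\end{proof}

\begin{exas}\label{blocks}
For the first two examples let $K$ be the boundary of a tetrahedron with
vertices $1,2,3,4$, oriented by $(1,2,3)$. We label the first three vertices by
the standard basis of $\Z^3$.

(i) Let $\lambda(4)=(1,1,-1)$. Two triangles are positive and two are negative.
In cohomology we have $v_1=v_2=-v_4$ and $v_3=v_4$. The total Chern class is
$(1-v_4^2)^2$, and all Chern numbers vanish.

(ii) Let $\lambda(4)=(1,1,1)$, and reverse the orientation of $K$. The only
negative triangle is $\{1,2,3\}$. We have $v_1=v_2=v_3=-v_4$ and
$v_4^3[M]=v_1v_2v_4[M]=1$. The total Chern class is
$(1-v_4)^3(1+v_4)=1-2v_4+2v_4^3$, and the cobordism class is $(-8,0,2)$.

(iii) The fan of a smooth projective toric threefold defines a positive pair.
In particular, the class $[\C P(3)]=(64,24,4)$ is positive.

(iv) Let $Y$ be the blow-up of $\C P(1)\times\C P(1)$ at a fixed point. It has
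five fixed points, and $c_1^2[Y]=7$. Its intersection form $2st-w^2$ represents
every integer. For $k\in\Z$ we can therefore choose an algebraic line bundle
$L$ over $Y$ with $c_1(L)^2[Y]=k$. The projective bundle
$X:=\mathbb{P}(\C\oplus L)$ is a smooth projective toric threefold with ten
fixed points and Todd genus $1$.

We have $c_1(X)=c_1(Y)+\theta$, where $\theta$ is the first Chern class of the
tangent bundle along the fibres. It has degree $2$ on each fibre and satisfies
$\theta^2=c_1(L)^2$. Hence $c_1^3[X]=6\,c_1^2[Y]+2k=42+2k$. This shows that the
class $(A,24,10)$ is positive for every even integer $A$.
\end{exas}

\begin{prop}\label{semigroup}
If $x$ and $y$ are positive classes, then so are $x+y$ and $x+(-8,0,2)$.
\end{prop}

\begin{proof}
We apply Lemma \ref{connectedsum}. For the first claim we attach positive pairs
representing $x$ and $y$ to the two negative triangles of Example
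\ref{blocks}(i). For the second we attach a positive pair representing $x$ to
the negative triangle of Example \ref{blocks}(ii). In both cases no negative
triangle remains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The lower bound in Part (i) follows from Theorem \ref{facts}(iv), and the upper
bound is Theorem \ref{thm1} for $n=3$.

For Part (ii) we write $x=(C,24d,F)$ with $C$ and $F$ even. The hypothesis says
that $d\geq 1$ and $3F\geq 8d+50$. By Proposition \ref{semigroup}, it suffices
to write $x$ as a nonempty sum of positive classes plus a nonnegative multiple
of $(-8,0,2)$.

First let $d\geq 3$, and write $d=3r+j$ with $r\geq 1$ and $0\leq j\leq 2$. We
consider the class
$$
[M_r]+j\,[\C P(3)]+(A,24,10)+s\,(-8,0,2).
$$
By Theorem \ref{thm3}, its Todd genus is $(3r-1)+j+1=d$, and its Chern number
$c_3$ is $8r+4j+14+2s$. Since
$$
3(8r+4j+14)=8d+4j+42\leq 8d+50\leq 3F,
$$
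there is an integer $s\geq 0$ for which $c_3=F$. The Chern number $c_1^3$ of
every summand is even, so we can then choose the even integer $A$ such that
$c_1^3=C$.

For $d\leq 2$ we use the class
$$
(d-1)[\C P(3)]+(A,24,10)+s\,(-8,0,2).
$$
It has Todd genus $d$ and $c_3=4d+6+2s$. Since $3(4d+6)\leq 8d+50$, we can choose
$s$ and $A$ as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The lower bound is Theorem \ref{thm2}(i). For $d=1$ the upper bound follows from
$\C P(3)$. For $d\geq 2$ we write $d=3r-1+j$ with $r\geq 1$ and $0\leq j\leq 2$.
The class $[M_r]+j[\C P(3)]$ is positive by Proposition \ref{semigroup}. It has
Todd genus $d$, and
$$
c_3=8r+4+4j=\frac{8d+20+4j}{3}\leq\frac{8d+28}{3}. \qedhere
$$
\end{proof}

\end{document}
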